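\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\subs}{\subseteq}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}

\numberwithin{equation}{section}

\begin{document}
\title{Constellations in $\PP^d$: a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook and Magyar proved that a relatively dense set of $d$-tuples of primes contains constellations of every shape in general position. We deduce their theorem from the multidimensional Szemer\'edi theorem by a short elementary argument. It uses no dense model theorem, no counting lemma and no zeta function, and it needs nothing about the primes beyond Chebyshev's estimates.
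\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background}
Green and Tao \cite{GT} found arbitrarily long arithmetic progressions in every relatively dense set of primes. Cook and Magyar \cite{CM} extended this to subsets of $\PP^d$ and to shapes in general position. Their proof combines box norms, the transference principle of \cite{G,RTTV}, and sieve estimates obtained by contour integration.

The hypothesis of general position was later removed by Cook, Magyar and Titichetrakun \cite{CMT}, using a weighted hypergraph removal lemma, and by Tao and Ziegler \cite{TZ}. Fox and Zhao \cite{FZ} then gave a very brief proof. However, both \cite{TZ} and \cite{FZ} start from the asymptotic formula for linear equations in primes \cite{GT2,GT3,GTZ}, which rests on transference, sieve estimates and the inverse theorem for the Gowers norms. The simplest route we know that avoids this formula is the method of Conlon, Fox and Zhao \cite{CFZ,CFZ2,Z}; see \cite{Sh} for a recent use. It consists of a dense model theorem, a counting lemma, and an analysis of smoothed divisor sums by means of Fourier integrals and the zeta function.

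This note gives a proof of the theorem of \cite{CM} without those three steps. There are three simplifications. First, a sparse function with few constellations does not have to be approximated by a bounded one. It only has to be \emph{covered} by a bounded function with few constellations, and there is an explicit formula for such a cover. Second, if Selberg's weight is expanded in an orthogonal system, its correlations follow from the triangle inequality. Third, applying the $W$-trick to all primes up to a multiple of $\log N$ makes these correlations $1+o(1)$ uniformly in the shifts. One estimate in one variable then replaces both the linear forms condition and the correlation condition.

\subsection{Main Results.}
Fix $e=\{e_1,\ldots,e_l\}\subs\Z^d$ with $l\geq1$, and put $e_0=0$. A \emph{constellation} defined by $e$ is a set $\{x+te_0,\ldots,x+te_l\}$ with $t\neq0$.

\begin{defin}
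The set $e$ is in general position if no coordinate of $e_i-e_j$ is zero, for all $0\leq i<j\leq l$.
\end{defin}

\begin{thm}[Cook--Magyar]\label{prime}
Let $e$ be in general position, and let $A\subs\PP^d$ satisfy
\[\limsup_{M\to\infty}\frac{|A\cap[1,M]^d|}{\pi(M)^d}>0.\]
Then $A$ contains infinitely many constellations defined by $e$, with $t$ a positive integer.
\end{thm}

Let $N$ be a prime and $\Z_N=\Z/N\Z$. We write $\EE$ for an average, taken over all variables unless a subscript is shown. For functions on $\Z_N^d$ set
\[\La(f_0,\ldots,f_l)=\EE_{x\in\Z_N^d,\,t\in\Z_N}\prod_{j=0}^l f_j(x+te_j).\]
The only deep result we use is the multidimensional Szemer\'edi theorem.

\begin{thmA}[Furstenberg--Katznelson \cite{FK}]
For $\al>0$ there is $\eta(\al,e)>0$ such that, for all large primes $N$, every $g:\Z_N^d\to[0,1]$ with $\EE g\geq\al$ satisfies $\La(g,\ldots,g)\geq\eta(\al,e)$.
\end{thmA}

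\noindent\textbf{Remarks:} The usual statement provides an $L$ such that every subset of $\{1,\ldots,L\}^d$ of density at least $\al/4$ contains a set $\{y+ue_j\}_{j=0}^l$ with $u\in\{1,\ldots,L\}$. Varnavides' averaging \cite{V} gives the form above. Indeed, $B=\{g\geq\al/2\}$ has density at least $\al/2$. So for a proportion at least $\al/4$ of the pairs $(x,t)$, the set $\{y\in\{1,\ldots,L\}^d:x+ty\in B\}$ has density at least $\al/4$. Each of the $L^{d+1}$ maps $(x,t)\mapsto(x+ty,tu)$ is a bijection if $N>L$, so we may take $\eta=(\al/2)^{l+1}\al/(4L^{d+1})$.

From number theory we use Bertrand's postulate, Chebyshev's bounds $\pi(M)\gg M/\log M$ and $\prod_{p\leq w}p\leq4^w$, and the bound $\tau(n)\leq n^{o(1)}$ for the number of divisors.
\medskip

Theorem \ref{prime} will follow from a relative form of Theorem A. Pseudo-randomness is defined in the next subsection.

\begin{thm}\label{finite}
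Let $e$ be in general position, let $m=dl\,2^{l(l+1)}$, and let $\al>0$. There is $\eta'(\al,e)>0$ with the following property. If $\mu$ is an $m$-pseudo-random measure on $\Z_N^d$, $0\leq f\leq\mu$ and $\EE f\geq\al$, then $\La(f,\ldots,f)\geq\eta'(\al,e)$ for all large $N$.
\end{thm}

\subsection{Transference and Pseudo-random Measures}
Throughout, $N$ tends to infinity along a sequence of primes, and functions may depend on $N$. The parameters $d,e,m,\al$, the coefficients of linear forms, and anything else called \emph{fixed} do not depend on $N$. The notations $O(\cdot)$, $o(\cdot)$ and $\gg$ may depend on fixed quantities.

\begin{defin}\label{random}
Let $\nu_1,\ldots,\nu_d$ be functions on $\Z_N$ with $0\leq\nu_c\leq N^{o(1)}$. The product $\mu(x)=\nu_1(x_1)\cdots\nu_d(x_d)$ is an $m$-pseudo-random measure if, for all $k\leq m$, all indices $c_1,\ldots,c_k$ and all fixed non-zero integers $a_1,\ldots,a_k$,
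\begin{equation}\label{corr}
\EE_{t\in\Z_N}\prod_{i=1}^k\nu_{c_i}(a_it+y_i)=1+o(1),
\end{equation}
uniformly over those $y\in\Z_N^k$ for which $a_iy_j\neq a_jy_i$ whenever $i\neq j$.
\end{defin}

\noindent\textbf{Remarks:} Condition \eqref{corr} asks for more uniformity than the hypotheses in \cite{CM,CFZ}. Thus Theorem \ref{finite} does not supersede the abstract relative theorems of those papers; it is tailored to the primes.

Several ideas are borrowed. The $W$-trick, the weighted Cauchy--Schwarz argument, and the orthogonality of $\mu-1$ to polynomials in dual functions come from \cite{GT}, and their use for product measures in general position from \cite{CM}. Truncated dual functions of the counting operator appear in Conlon and Gowers \cite{CG}. Using them to replace unbounded functions one at a time is the densification idea of \cite{CFZ}. Our cover is analogous to a hypergraph container \cite{BMS,ST}. The majorant is Selberg's, and Lemma \ref{expansion} is a form of the expansion of the enveloping sieve due to Ramar\'e and Ruzsa \cite{RR}; see also \cite{GT4}. Moduli $W$ as large as ours occur in work on prime gaps, for instance \cite{BFM}. Everything needed from these sources is proved below.

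\subsection{Outline of the Paper.}
Section 2 contains a Cauchy--Schwarz inequality, which is applied once, in Section 3, to prove the dual function estimate. In Section 4 we construct the cover and prove Theorem \ref{finite}. We then define the majorant and deduce Theorem \ref{prime}. The Appendix shows that the majorant is pseudo-random.

\section{The Generalized von Neumann inequality.}

Let $\Gamma$ be a finite vector space over $\Z_N$ and let $\xi_1,\ldots,\xi_n\in\Gamma$. Write $[r]=\{1,\ldots,r\}$. For $F:\Gamma\to\R$ and $J\subs[n]$ put
\[\partial_JF(z,s)=\prod_{I\subs J}F\Big(z+\sum_{b\in I}s_b\xi_b\Big)\qquad(z\in\Gamma,\ s\in\Z_N^n).\]

\begin{prop}\label{neumann}
Let $H:\Gamma\to\R$. For $a\in[n]$ let $0\leq U_a\leq V_a$ be functions on $\Gamma$, both invariant under translation by $\xi_a$. Then
\[\Big|\EE\,H\prod_{a=1}^nU_a\Big|\leq Q^{1/2^n}\prod_{a=1}^n\big(\EE\,\partial_{[a-1]}V_a\big)^{1/2^a},
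\quad\text{where}\quad Q=\EE\,\partial_{[n]}H\prod_{a=1}^n\partial_{[n]\setminus\{a\}}V_a\geq0.\]
\end{prop}

\begin{proof}
For $0\leq r\leq n$ let
\[Q_r=\EE\ \partial_{[r]}H\ \prod_{a\leq r}\partial_{[r]\setminus\{a\}}V_a\ \prod_{a>r}\partial_{[r]}U_a.\]
We must bound $Q_0$, and $Q_n=Q$. Given $r\geq1$, put $U=\partial_{[r-1]}U_r$ and $V=\partial_{[r-1]}V_r$. Write $Q_{r-1}=\EE\,UF$, where $F$ is the product of the other factors. None of $U,V,F$ depends on $s_r$, and $U,V$ are invariant under $\xi_r$. With $\bar F(z,s)=\EE_{u\in\Z_N}F(z+u\xi_r,s)$, we therefore have
\[Q_{r-1}=\EE\,U\bar F,\qquad Q_r=\EE\,V(z,s)F(z,s)F(z+s_r\xi_r,s)=\EE\,V\bar F^2.\]
Since $0\leq U\leq V$, the Cauchy--Schwarz inequality gives $Q_{r-1}^2\leq(\EE V)\,Q_r$. Combining these inequalities for $r=1,\ldots,n$ proves the claim.
\end{proof}

\section{The dual function estimate.}

In this section $e$, $m$ and $\mu$ are as in Theorem \ref{finite}, and $n=l(l+1)$. Call a subset of $\Z_N^r$ \emph{thin} if its density is $O(1/N)$. Write $F\approx1$ if $|F|\leq N^{o(1)}$ everywhere and $F=1+o(1)$ uniformly outside a thin set. This property implies $\EE F=1+o(1)$, and it is preserved by products with a fixed number of factors.

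\begin{lemma}\label{forms}
Let $\psi_1,\ldots,\psi_k:\Z^n\times\Z\to\Z^d$ be fixed linear maps in the variables $(s,t)$, with $dk\leq m$. Suppose that $t$ has a non-zero coefficient in every coordinate of every $\psi_i$, and that no coordinate of $\psi_i-\psi_j$ vanishes identically when $i\neq j$. Then, as a function of $(x,s)\in\Z_N^d\times\Z_N^n$,
\[\EE_t\prod_{i=1}^k\mu(x+\psi_i(s,t))\approx1.\]
\end{lemma}

\begin{proof}
The points $x+\psi_i(s,t)$ have $dk$ coordinates in all, each a linear form $at+y(x,s)$ with $a\neq0$. No two are proportional: either they involve different variables $x_c$, or they are distinct forms in which the same $x_c$ has coefficient $1$. So for any two of them $ay'-a'y$ is a fixed non-zero form in $(x,s)$, and its zero set modulo $N$ is thin. Outside these sets \eqref{corr} applies.
\end{proof}

\begin{prop}\label{dual}
For distinct $i,j\in\{0,\ldots,l\}$ let $0\leq f_{ij}\leq\mu_{ij}$, where each $\mu_{ij}$ is either $\mu$ or $1$. Define the dual functions
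\[D_i(x)=\EE_t\prod_{j\neq i}f_{ij}(x+t(e_j-e_i)).\]
\begin{enumerate}
\item[(i)] We have $0\leq D_i\leq N^{o(1)}$, and $D_i\leq2$ outside a thin set.
\item[(ii)] For every fixed polynomial $P$ we have $\EE\,(\mu-1)P(D_0,\ldots,D_l)=o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma \ref{forms} to the maps $t(e_j-e_i)$ for which $\mu_{ij}=\mu$.

For (ii) it suffices to treat a monomial $\prod_iD_i^{k_i}$. Let $\Gamma$ be the space of points $z=(x,T)$, where $x\in\Z_N^d$ and $T$ consists of variables $t_{i\kappa}\in\Z_N$ with $0\leq i\leq l$ and $1\leq\kappa\leq k_i$. Identify $[n]$ with the set of ordered pairs $a=(i,j)$, $i\neq j$, and put $v_a=e_j-e_i$. Set
\[H(z)=\mu(x)-1,\qquad U_a(z)=\prod_{\kappa=1}^{k_i}f_{ij}(x+t_{i\kappa}v_a),\qquad V_a(z)=\prod_{\kappa=1}^{k_i}\mu_{ij}(x+t_{i\kappa}v_a).\]
Then $\EE\,(\mu-1)\prod_iD_i^{k_i}=\EE\,H\prod_aU_a$.

For $b=(i',j')$ let $\xi_b\in\Gamma$ be the translation which adds $v_b$ to $x$, subtracts $1$ from every $t_{i'\kappa}$, and leaves the other variables alone. For $a=(i,j)$, it moves the point $x+t_{i\kappa}v_a$ by
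\[v_{ab}=\begin{cases}e_{j'}-e_{i'}&\text{if }i'\neq i,\\ e_{j'}-e_j&\text{if }i'=i.\end{cases}\]
As $v_{aa}=0$, Proposition \ref{neumann} applies. If $b\neq a$, then general position shows that $v_{ab}$ has no zero coordinate.

The factors of $\prod_a\partial_{[n]\setminus\{a\}}V_a$ are
\begin{equation}\label{factors}
\mu_{ij}\Big(x+t_{i\kappa}v_a+\sum_{b\in I}s_bv_{ab}\Big),\qquad a=(i,j),\quad\kappa\leq k_i,\quad I\subs[n]\setminus\{a\}.
\end{equation}
Each involves exactly one variable from $T$. A given $t_{i\kappa}$ occurs in $l\,2^{n-1}$ factors, and their arguments satisfy the hypotheses of Lemma \ref{forms}. Indeed, in every coordinate, different $j$ give different non-zero coefficients of $t_{i\kappa}$, while for the same $j$ different sets $I$ give different coefficients of some $s_b$. Averaging over each $t_{i\kappa}$ separately, we see that the $T$-average of the product of any subfamily of \eqref{factors} is $\approx1$. In particular
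\[\EE\,\partial_{[a-1]}V_a=1+o(1),\qquad B(x,s):=\EE_T\prod_a\partial_{[n]\setminus\{a\}}V_a\approx1.\]

Next, $\partial_{[n]}H=\prod_{I\subs[n]}\big(\mu(x+\sum_{b\in I}s_bv_b)-1\big)$ does not depend on $T$. The product of any subfamily of these $2^n$ values of $\mu$ has mean $1+o(1)$: replace $x$ by $x+t(1,\ldots,1)$, average over $t$, and use Lemma \ref{forms}. Expanding $\prod(\mu-1)$ and $\prod(\mu+1)$ now gives $\EE\,\partial_{[n]}H=o(1)$ and $\EE|\partial_{[n]}H|=O(1)$. Hence
\[Q=\EE\,B\,\partial_{[n]}H=\EE\,\partial_{[n]}H+o(1)\,\EE|\partial_{[n]}H|+O(N^{-1+o(1)})=o(1),\]
and (ii) follows from Proposition \ref{neumann}.
\end{proof}

\section{Proof of the main results.}

\subsection{Proof of Theorem \ref{finite}.}
If $f$ has few constellations, then most of its mass lies where its dual function $D$ is small. A high power of $1-D/2$ is a cutoff to that region. We replace the copies of $f$ by such cutoffs, one position at a time.

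\begin{proof}[Proof of Theorem \ref{finite}]
Fix an integer $K\geq3(l+1)/\al$ with $2/K<\eta(\al/2,e)$, and put $K_i=K^{l+1-i}$ for $-1\leq i\leq l$. We show that $\eta'=2/K_{-1}$ works. If not, then $\La(f,\ldots,f)\leq2/K_{-1}$ along a subsequence of the $N$. Define successively, for $i=0,\ldots,l$,
\begin{gather*}
D_i(x)=\EE_t\prod_{j<i}g_j(x+t(e_j-e_i))\prod_{j>i}f(x+t(e_j-e_i)),\\
g_i=\max(1-D_i/2,\,0)^{K_i}.
\end{gather*}
Then $0\leq g_i\leq1$. By Bernoulli's inequality and the bound $g_i\leq\exp(-K_iD_i/2)$,
\begin{equation}\label{cutoff}
1-g_i\leq K_iD_i/2,\qquad g_iD_i\leq2/K_i.
\end{equation}
For $0\leq i\leq l+1$ let $\La_i=\La(g_0,\ldots,g_{i-1},f,\ldots,f)$. Changing variables gives
\[\La_i=\EE\,fD_i,\qquad\La_{i+1}=\EE\,g_iD_i\qquad(0\leq i\leq l).\]
Thus $\La_i\leq2/K_{i-1}$ for every $i$, by assumption if $i=0$ and by \eqref{cutoff} otherwise. Using \eqref{cutoff} again,
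\[\EE\,f(1-g_i)\leq K_i\La_i/2\leq1/K\qquad(0\leq i\leq l).\]

Our cover is $g=g_0g_1\cdots g_l$. Since $1-g\leq\sum_i(1-g_i)$, we have
\[\EE\,\mu g\geq\EE\,fg\geq\al-(l+1)/K\geq2\al/3.\]
By Proposition \ref{dual}(i), $g$ equals the fixed polynomial $\prod_i(1-D_i/2)^{K_i}$ outside a thin set, and this polynomial is everywhere at most $N^{o(1)}$ in absolute value. So $\EE\,(\mu-1)g=o(1)$ by Proposition \ref{dual}(ii), and $\EE g\geq\al/2$ for large $N$. Theorem A now yields
\[\eta(\al/2,e)\leq\La(g,\ldots,g)\leq\La_{l+1}\leq2/K,\]
which contradicts the choice of $K$.
\end{proof}

\subsection{Proof of Theorem \ref{prime}.}
We first define the majorant. Fix positive integers $m$ and $C$. For large $M$ put
\[w=\tfrac14\log M,\qquad W=\prod_{p\leq w}p,\qquad R=M^{1/(10m)},\]
and choose a prime $N$ with $CM\leq WN\leq2CM$. Since $W\leq4^w\leq M^{1/2}$, we have $N\geq M^{1/2}>w$, so $N$ is coprime to $W$.

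Let $\QQ$ be the set of squarefree positive integers coprime to $W$. For primes $p$ and for $q\in\QQ$ define
\[X_p(n)=\begin{cases}-1&\text{if }p\mid n,\\ 1/(p-1)&\text{if }p\nmid n,\end{cases}\qquad X_q=\prod_{p\mid q}X_p.\]
With $\phi$ denoting Euler's function, Selberg's weight is
\begin{equation}\label{beta}
\beta(n)=\frac1G\Big(\sum_{q\in\QQ,\,q\leq R}X_q(n)\Big)^2,\qquad\text{where}\quad G=\sum_{q\in\QQ,\,q\leq R}\frac1{\phi(q)}\geq1.
\end{equation}
If $n>R$ is prime, then $X_q(n)=1/\phi(q)$ throughout the sum, so $\beta(n)=G$. Expanding geometric series gives the classical bound
\begin{equation}\label{G}
\frac W{\phi(W)}\,G=\sum_{q\in\QQ,\,q\leq R}\frac1q\prod_{p\mid qW}\Big(1-\frac1p\Big)^{-1}\geq\sum_{n\leq R}\frac1n\geq\log R.
\end{equation}
Given $b\in\Z^d$ and $y\in\Z_N$, let $L_c(y)$ be the integer in $[1,WN]$ congruent to $y$ modulo $N$ and to $b_c$ modulo $W$. Set
\begin{equation}\label{mu}
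\nu_c(y)=\beta(L_c(y)),\qquad\mu(x)=\nu_1(x_1)\cdots\nu_d(x_d).
\end{equation}
Proposition \ref{sieve} below shows that $\mu$ is $m$-pseudo-random, however $b$ depends on $M$.

\begin{proof}[Proof of Theorem \ref{prime}]
Let $u=(1,\ldots,1)$, and let $E$ be a translate of $e\cup\{0\}$ in $\Z^d$ all of whose coordinates are at least $2$. The set $\{u,-u\}\cup E\cup(-E)$ is in general position and is symmetric. So a constellation defined by it with parameter $t$ contains one defined by $e$ with parameter $|t|$. We may therefore assume that $e_1=u$, and it suffices to find constellations with $t\in\Z\setminus\{0\}$ and with all coordinates arbitrarily large.

Take $m$ as in Theorem \ref{finite} and $C=1+\max_j|e_j|_\infty$. Let $M\to\infty$ along a sequence on which $|A\cap[1,M]^d|\gg(M/\log M)^d$ and $N$ is strictly increasing. At most $dRM^{d-1}$ of these points have a coordinate $\leq R$. The others have all coordinates coprime to $W$, since $R>w$. By the pigeonhole principle there is $b\in\Z^d$ for which
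\[A'=A\cap(R,M]^d\cap(b+W\Z^d)\qquad\text{satisfies}\qquad|A'|\gg\Big(\frac M{\phi(W)\log M}\Big)^d.\]
As $M\leq WN$, each point of $A'$ is recovered from its reduction modulo $N$ by the maps $L_c$. Let $f$ equal $G^d$ on the image of $A'$ in $\Z_N^d$, and $0$ elsewhere. Then $0\leq f\leq\mu$, and by \eqref{G}
\[\EE f=\frac{G^d|A'|}{N^d}\gg\Big(\frac{M\log R}{WN\log M}\Big)^d\gg1.\]
Theorem \ref{finite} gives $\La(f,\ldots,f)\gg1$, while the terms with $t=0$ contribute at most $N^{-1+o(1)}$. So for large $M$ there are $p_0,\ldots,p_l\in A'$ and an integer $t\not\equiv0\pmod N$ with $p_j-p_0\equiv te_j\pmod N$ for all $j$.

We may choose $t$ divisible by $W$, and then these congruences hold modulo $WN$. Let $t'$ be the first coordinate of $p_1-p_0$. Since $e_1=u$, we have $t'\equiv t\pmod{WN}$, and so $0<|t'|<M$. Every coordinate of $p_j-p_0-t'e_j$ is divisible by $WN$ and is less than $CM\leq WN$ in absolute value. Hence $p_j=p_0+t'e_j$ for all $j$. This constellation lies in $A\cap(R,M]^d$, and $R\to\infty$.
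\end{proof}

\section{Appendix: The correlation condition.}

We keep the notation of Section 4.2, and write $\omega(r)$ for the number of prime factors of $r$.

\begin{prop}\label{sieve}
The function $\mu$ in \eqref{mu} is an $m$-pseudo-random measure, with estimates uniform in $b$.
\end{prop}

The proof rests on the following expansion.

\begin{lemma}\label{expansion}
The weight $\beta$ is a finite sum $\sum_{r\in\QQ}\la_rX_r$ with $\la_1=1$ and $|\la_r|\leq3^{\omega(r)}$.
\end{lemma}

\begin{proof}
Checking the two values of $X_p$ shows that
\[X_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,X_p.\]
Expand the square in \eqref{beta}. In each product $X_qX_{q'}$, use this identity at the primes dividing both $q$ and $q'$, and multiply out. A resulting term is specified by $q$, $q'$ and the product $s$ of the primes at which the constant $1/(p-1)$ was chosen. It is a multiple of $X_r$, where $rs=\operatorname{lcm}(q,q')$, and its coefficient is at most $1/\phi(s)$ in absolute value. Here $s\in\QQ$ and $s\leq R$.

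Given $r$ and $s$ there are at most $3^{\omega(r)}$ pairs $(q,q')$, because each prime factor of $r$ divides $q$ only, $q'$ only, or both. Summing over $s$ gives $G|\la_r|\leq3^{\omega(r)}G$. If $r=1$, then $q=q'=s$ and the coefficient is exactly $1/\phi(s)$, so $G\la_1=G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sieve}]
We have $|X_q(n)|=1/\phi(q/\gcd(q,n))$. Grouping the terms of \eqref{beta} by $\gcd(q,n)$ gives $\beta(n)\leq\tau(n)^2G$ for $n\geq1$. Also $G\leq\sum_{q\leq R}\tau(q)/q$. The divisor bound therefore gives $\nu_c\leq N^{o(1)}$.

To prove \eqref{corr}, replace $t$ by $Wt$, which permutes $\Z_N$. The integer $L_{c_i}(a_iWt+y_i)$ is the representative in $[1,WN]$ of $a_iWt+L_{c_i}(y_i)$ modulo $WN$. As $t$ runs from $1$ to $N$, it wraps around at most $|a_i|$ times. So $\{1,\ldots,N\}$ splits into $O(1)$ intervals $I$, on each of which
\[L_{c_i}(a_iWt+y_i)=\theta_i(t):=a_iWt+h_i,\qquad h_i=O(M),\quad h_i\equiv y_i\pmod N.\]
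By the hypothesis on $y$, the integer $\Delta=\prod_{i<j}(a_ih_j-a_jh_i)$ is non-zero. Moreover $|\Delta|\leq M^{O(1)}$.

By \eqref{beta}, the function $\prod_i\beta(\theta_i(t))$ on $\Z$ is a sum of at most $R^{2m}$ functions, each bounded by $1$ in absolute value and periodic with period at most $R^{2m}$. If $\sigma$ is its mean value, then
\[\sum_{t\in I}\prod_{i=1}^k\beta(\theta_i(t))=\sigma|I|+O(R^{4m}).\]
As $R^{4m}=M^{2/5}=o(N)$, it remains to prove that $\sigma=1+o(1)$ uniformly.

For $p>w$ and $S\subs[k]$ put $\gamma_p(S)=\EE_{t\in\Z_p}\prod_{i\in S}X_p(\theta_i(t))$, so that $\gamma_p(\emptyset)=1$. Lemma \ref{expansion} and the Chinese remainder theorem give
\[\sigma=\sum_{r_1,\ldots,r_k\in\QQ}\la_{r_1}\cdots\la_{r_k}\prod_{p>w}\gamma_p(\{i:p\mid r_i\}).\]
The term with $r_1=\cdots=r_k=1$ equals $1$. By the triangle inequality,
\begin{equation}\label{euler}
|\sigma-1|\leq\prod_{p>w}\Big(1+\sum_{\emptyset\neq S\subs[k]}3^{|S|}|\gamma_p(S)|\Big)-1.
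\end{equation}
For large $M$ no prime $p>w$ divides $a_iW$, so each $\theta_i$ permutes $\Z_p$. We have three local estimates.
\begin{enumerate}
\item If $|S|=1$, then $\gamma_p(S)=\EE X_p=0$.
\item If $|S|\geq2$, then $|\gamma_p(S)|\leq\EE|X_p|=2/p$.
\item If $|S|\geq2$ and $p\nmid\Delta$, then $\gamma_p(S)=O(p^{-2})$. Indeed, the $\theta_i$ have distinct roots modulo $p$. In absolute value the product is thus at most $1/(p-1)$ at these $k$ roots, and at most $1/(p-1)^2$ elsewhere.
\end{enumerate}
The number of primes $p>w$ dividing $\Delta$ is at most $\log|\Delta|/\log w$, which is $O(w/\log w)$ by our choice of $w$. Consequently
\[\sum_{p>w}\ \sum_{S\neq\emptyset}3^{|S|}|\gamma_p(S)|=O\Big(\sum_{p>w}\frac1{p^2}+\sum_{p>w,\ p\mid\Delta}\frac1p\Big)=O\Big(\frac1{\log w}\Big).\]
By \eqref{euler}, $\sigma=1+O(1/\log w)$, uniformly in $y$ and $b$. This proves the proposition, and with it Theorem \ref{prime}.
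\end{proof}

\end{document}
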